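\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Rnn{\R_{\ge 0}}
\newcommand\Z{\mathbb{Z}}
\newcommand\AffLat{\mathbb{A}}
\newcommand\dP{\mathbf{P}}
\newcommand\Ord[1]{\mathcal{O}(#1)}
\newcommand\Chain[1]{\mathcal{C}(#1)}
\newcommand\Birk[1]{\mathcal{J}(#1)}
\newcommand\niDelta{\Delta^{\mathrm{ni}}(\dP)}
\newcommand\one{\mathbf{1}}
\newcommand\Pbot{\widehat{0}}
\newcommand\Ptop{\widehat{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Double poset polytopes via tight decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

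\begin{document}

\begin{abstract}
    Chappell, Friedl, and Sanyal (2017) proved that a piecewise linear,
    lattice-preserving map takes the double chain polytope of a compatible
    double poset onto its double order polytope, and that non-interfering
    chains of filters form a regular, unimodular, and flag triangulation of
    the latter. We give a short and self-contained proof of this theorem. It
    rests on one lemma, an analog of the Jordan decomposition: among all ways
    to write a function as a difference of two nonnegative functions, one
    monotone for each order, there is a least one, and it is characterized by
    disjointness of the increments. The proof uses no facet description, no
    Cayley trick, and no Gr\"obner bases. The facets and the quadratic
    Gr\"obner basis are recovered afterwards from the same lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

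Let $(P,\preceq)$ be a finite poset. Its \Defn{order polytope} $\Ord{P}$
consists of the order preserving maps $P \to [0,1]$, and its \Defn{chain
polytope} $\Chain{P}$ consists of the maps $P \to \Rnn$ whose sum along every
chain is at most $1$. Stanley~\cite{Stanley} related the two by a piecewise
linear \emph{transfer map}. This map matches their lattice points, and it
carries the triangulation of $\Ord{P}$ by chains of filters over to
$\Chain{P}$.

A \Defn{double poset} $\dP = (P,\preceq_+,\preceq_-)$, in the sense of
Malvenuto and Reutenauer~\cite{MR}, is a finite set carrying two partial
orders. It is \Defn{compatible} if the posets $P_+ = (P,\preceq_+)$ and $P_- =
(P,\preceq_-)$ share a linear extension. Chappell, Friedl, and
Sanyal~\cite{CFS} extended Stanley's theorem to compatible double posets. The
purpose of this note is to give a simpler proof of their result.

\subsection{Double poset polytopes}
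The \Defn{double order polytope} and the \Defn{double chain polytope} are
\begin{align*}
    \Ord{\dP} \ &:= \ \conv\bigl( (2\Ord{P_+} \times \{1\}) \cup
    (-2\Ord{P_-} \times \{-1\}) \bigr),\\
    \Chain{\dP} \ &:= \ \conv\bigl( (2\Chain{P_+} \times \{1\}) \cup
    (-2\Chain{P_-} \times \{-1\}) \bigr).
\end{align*}
Both have their vertices in the affine lattice $\AffLat := 2\Z^P \times
(2\Z+1)$. For compatible $\dP$, the transfer theorem~\cite[Thm.~4.3]{CFS}
states that an explicit lattice-preserving piecewise linear homeomorphism maps
$\Chain{\dP}$ onto $\Ord{\dP}$, and that the \emph{non-interfering complex} is
a regular, unimodular, and flag triangulation of $\Ord{\dP}$. We state and
prove it as Theorem~\ref{thm:main}.

The proof in~\cite{CFS} draws on three separate developments. First,
$\Chain{\dP}$ is triangulated by means of anti-blocking polytopes and the
Cayley trick. Second, the facets of $\Ord{\dP}$ are determined from face
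partitions and normal cones, and they are used to check that the transferred
simplices fill $\Ord{\dP}$. Third, regularity is obtained from a Gr\"obner
basis and Sturmfels' correspondence~\cite[Thm.~8.3]{Sturmfels}. For the closely
related polytopes $\conv(\Ord{P_+} \cup -\Ord{P_-})$, a Gr\"obner basis was
found by Hibi and Matsuda~\cite{HM}. Hibi, Matsuda, and Tsuchiya~\cite{HMT} and
Hibi and Tsuchiya~\cite{HT} proved equalities of Ehrhart polynomials in that
setting by comparing initial ideals.

\subsection{Tight decompositions}
We replace all three steps by Lemma~\ref{lem:key}. A horizontal section of
$\Ord{\dP}$ consists of the differences $f = u_+ - u_-$, where $u_\pm$ is
nonnegative, order preserving on $P_\pm$, and bounded above by a given
constant. The lemma says that every $f$ has a \emph{least} decomposition of
this kind, and that it is the only one in which $u_+$ and $u_-$ never increase
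at the same element. The least decomposition decides membership in
$\Ord{\dP}$. Its increments give the preimage of $f$ under the transfer map,
and its level sets give the simplex containing the point. The complete proof
occupies Sections~\ref{sec:decomp} and~\ref{sec:triang} and quotes nothing
beyond the definition of a regular subdivision.

Several ingredients have precedents. The transfer map is inverted recursively
in~\cite[Lem.~4.2]{CFS}. The argument with a minimal ``moving'' element
in~\cite[Thm.~5.2]{CFS} is a discrete relative of the uniqueness part of our
lemma, and the splitting of a point into positive and negative parts
is used as in~\cite[Lem.~3.12]{CFS}. That least elements solve complementarity
problems is a classical principle; see Cottle and Veinott~\cite{CV} and Cottle
and Pang~\cite{CP}. Our regularity argument is the usual uncrossing for
submodular functions (cf.~\cite{Lovasz}), applied to the quadratic relations
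of~\cite{Hibi,HM,CFS}. What we add is the minimality of the decomposition, and
the observation that the whole theorem follows from it.

\subsection{Facets and double Hibi rings}
In Section~\ref{sec:facets} we derive two further theorems of~\cite{CFS}, which
there are inputs to the transfer theorem: the facets of $\Ord{\dP}$ correspond
to alternating chains, and the toric ideal has a quadratic Gr\"obner basis.
For the facets we unfold a recursion into a maximum over paths, as is done for
Stanley's map and its generalization by Pegel and Sanyal~\cite{PS}. The facets
for incompatible double posets were determined by Benjes~\cite{Benjes} using
normal cones; we do not treat that case.

\tableofcontents

\section{Decompositions into order preserving functions}\label{sec:decomp}

Inequalities, maxima, and minima of functions are meant pointwise. For $g \in
\R^P$ we put $g^+ := \max(g,0)$ and $g^- := \max(-g,0)$. The symbol $\sigma$
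stands for either sign, and we identify signs with $\pm 1$.

\subsection{Order and chain polytopes}
Let $(P,\preceq)$ be a poset and let $K(P)$ be the cone of nonnegative order
preserving functions on $P$. For $u \in \R^P$ define
\[
    (mu)(p) \ := \ \max\bigl( \{0\} \cup \{ u(q) : q \prec p \} \bigr)
    \qquad \text{and} \qquad
    \phi u \ := \ u - mu.
\]
Thus $u \in K(P)$ if and only if $\phi u \ge 0$. For $g \in \R^P$, let $(\psi
g)(p)$ be the largest sum of $g$ along a chain in $\{q : q \preceq p\}$. The
empty chain is allowed, so that $\psi g = \psi g^+$, as
in~\cite[Sect.~4.1]{CFS}. For a real number $a \ge 0$, the definitions give
\[
    a\Ord{P} \ = \ \{ u \in K(P) : u \le a \}
    \qquad \text{and} \qquad
    a\Chain{P} \ = \ \{ g \in \Rnn^P : \psi g \le a \}.
\]
We write $\Birk{P}$ for the set of \Defn{filters} (up-closed subsets) of $P$,
ordered by inclusion, and $\one_J$ for the indicator function of $J$. The
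following facts are due to Stanley~\cite{Stanley}; we include the proof.

\begin{lem}\label{lem:stanley}
    Let $P$ be a finite poset.
    \begin{enumerate}
        \item[\rm (i)] The map $\psi : \Rnn^P \to K(P)$ is a bijection with
            inverse $\phi$.
        \item[\rm (ii)] For $a \ge 0$ and $u \in a\Ord{P}$ there is a unique
            $\lambda : \Birk{P} \to \Rnn$ supported on a chain such that
            $\sum_J \lambda_J = a$ and $\sum_J \lambda_J \one_J = u$. It is
            integral if $a$ and $u$ are, and $\phi u = \sum_J \lambda_J
            \one_{\min(J)}$.
    \end{enumerate}
\end{lem}
\begin{proof}
    (i) For $g \ge 0$, a heaviest chain in $\{q : q \preceq p\}$ can be taken
    to contain $p$. So $u = \psi g$ solves the recursion $u = g + mu$, which
    has only one solution. Hence $u = \psi g$ if and only if $\phi u = g$.

    (ii) The level sets $\{u > s\}$ for $0 \le s < a$ form a chain of filters,
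    and $u = \int_0^a \one_{\{u > s\}}\,ds$. So we may take for $\lambda_J$
    the length of $\{ s \in [0,a) : \{u > s\} = J \}$, which is an integer if
    $a$ and $u$ are integral. Conversely, if $\lambda$ is as stated, with
    support $J_1 \supset \dots \supset J_k$, then $\{u > s\} = J_i$ on
    consecutive intervals of lengths $\lambda_{J_i}$. This shows uniqueness.
    Finally, $p$ is a minimal element of $\{u > s\}$ precisely when $(mu)(p)
    \le s < u(p)$.
\end{proof}

\subsection{Tight decompositions}
From now on, $\dP$ is a compatible double poset. We identify $P$ with
$\{1,\dots,n\}$ so that $q \prec_\sigma p$ implies $q < p$, and we write
$m_\sigma, \phi_\sigma, \psi_\sigma$ for the maps belonging to $P_\sigma$. A
pair $(u_+,u_-) \in K(P_+) \times K(P_-)$ is a \Defn{decomposition} of $f \in
\R^P$ if $f = u_+ - u_-$. The pair is \Defn{tight} if $\phi_+ u_+$ and $\phi_-
u_-$ have disjoint supports.

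\begin{lem}\label{lem:key}
    Every $f \in \R^P$ has a unique tight decomposition $(u_+,u_-)$. It is a
    continuous piecewise linear function of $f$, and it is integral if $f$ is.
    Moreover, every decomposition $(v_+,v_-)$ of $f$ satisfies $v_+ \ge u_+$
    and $v_- \ge u_-$.
\end{lem}
\begin{proof}
    For $u \in \R^P$ set $Tu := \max\bigl( m_+u, \, f + m_-(u-f) \bigr)$. Then
    \[
        u - Tu \ = \ \min\bigl( \phi_+ u, \, \phi_-(u-f) \bigr).
    \]
    So $(u,u-f)$ is a decomposition if and only if $u \ge Tu$, and a tight
    decomposition if and only if $u = Tu$. Now $(Tu)(p)$ depends only on
    $u(1),\dots,u(p-1)$ and is weakly increasing in these values. Hence $u =
    Tu$ is a recursion with a unique solution $u_+$, which is computed from
    $f$ by sums, differences, and maxima. If $v_+ \ge Tv_+$, then induction on
    $p$ gives
    \[
        v_+(p) \ \ge \ (Tv_+)(p) \ \ge \ (Tu_+)(p) \ = \ u_+(p),
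    \]
    and thus $v_- - u_- = v_+ - u_+ \ge 0$.
\end{proof}

In particular, for $a_+,a_- \ge 0$ the tight decomposition of $f$ satisfies
\begin{equation}\label{eqn:member}
    f \in a_+\Ord{P_+} - a_-\Ord{P_-}
    \quad \Longleftrightarrow \quad
    u_+ \le a_+ \ \text{ and } \ u_- \le a_-.
\end{equation}

\begin{example}
    If $P_+$ and $P_-$ are antichains, the tight decomposition is $(f^+,f^-)$.
    If both are the chain $1 < \dots < n$, it is the Jordan decomposition of
    the sequence $0,f(1),\dots,f(n)$ into its positive and negative
    variations. Compatibility cannot be dropped: for two opposite orders on
    $\{1,2\}$, the pair $(\one_P,\one_P)$ is a second tight decomposition of
    $0$.
\end{example}

\section{Transfers and triangulations}\label{sec:triang}

We recall the objects in the theorem. The \Defn{transfer map} $\Psi : \R^P \to
\R^P$ is
\[
    \Psi(g) \ := \ \psi_+(g) - \psi_-(-g) \ = \ \psi_+ g^+ - \psi_- g^-.
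\]
Let $\Birk{\dP}$ be the disjoint union of $\Birk{P_+}$ and $\Birk{P_-}$. For $J
\in \Birk{P_\sigma}$, we take $\min(J)$ in $P_\sigma$ and set
\[
    o_J \ := \ \sigma \cdot (2\one_J, 1)
    \qquad \text{and} \qquad
    c_J \ := \ \sigma \cdot (2\one_{\min(J)}, 1).
\]
By Lemma~\ref{lem:stanley}(ii), $\Ord{\dP}$ is the convex hull of the points
$o_J$. Two filters $J_+ \in \Birk{P_+}$ and $J_- \in \Birk{P_-}$
\Defn{interfere} if $\min(J_+) \cap \min(J_-) \neq \varnothing$. The
\Defn{non-interfering complex} $\niDelta$ consists of the subsets of
$\Birk{\dP}$ that contain neither two incomparable filters of the same
$P_\sigma$ nor two interfering filters.

A simplicial complex is \Defn{flag} if its minimal non-faces have two elements.
A triangulation is \Defn{unimodular} if the vertices of each maximal simplex
form an affine basis of the lattice. It is \Defn{regular} if its simplices are
the projections of the lower faces of a polytope obtained by lifting the
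vertices to suitable heights; see~\cite{DLRS}.

\begin{thm}[{\cite[Thm.~4.3]{CFS}}]\label{thm:main}
    Let $\dP$ be a compatible double poset and $\widehat\Psi(g,t) :=
    (\Psi(g),t)$.
    \begin{enumerate}
        \item[\rm (i)] $\widehat\Psi$ is a piecewise linear homeomorphism of
            $\R^P \times \R$ that restricts to bijections of $\Z^P \times \Z$
            and of $\AffLat$.
        \item[\rm (ii)] $\widehat\Psi$ maps $\Chain{\dP}$ onto $\Ord{\dP}$.
        \item[\rm (iii)] The polytopes $\conv(o_J : J \in S)$ for $S \in
            \niDelta$ form a regular, flag triangulation of $\Ord{\dP}$ that
            is unimodular with respect to $\AffLat$. Moreover, $\widehat\Psi$
            maps $\conv(c_J : J \in S)$ affinely onto $\conv(o_J : J \in S)$.
    \end{enumerate}
\end{thm}

\subsection{The transfer map}
The first two parts are immediate from Section~\ref{sec:decomp}.

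\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
    The map $\Psi$ is the composition
    \[
        \R^P \ \longrightarrow \ \{\text{tight pairs}\} \ \longrightarrow \
        \R^P, \qquad
        g \ \longmapsto \ (\psi_+ g^+, \psi_- g^-) = (u_+,u_-) \ \longmapsto \
        u_+ - u_-.
    \]
    By Lemma~\ref{lem:stanley}(i), the first arrow is a bijection with inverse
    $(u_+,u_-) \mapsto \phi_+u_+ - \phi_-u_-$. By Lemma~\ref{lem:key}, the
    second is a bijection. Both arrows and their inverses are continuous,
    piecewise linear, and take integer points to integer points. Together with
    $\Psi(2g) = 2\Psi(g)$, this proves~(i).

    Let $a_+,a_- \ge 0$. If $g = x_+ - x_-$ with $x_\pm \ge 0$, then $0 \le
    g^\sigma \le x_\sigma$. This gives the first of the equivalences
    \begin{align*}
        g \in a_+\Chain{P_+} - a_-\Chain{P_-}
        \quad &\Longleftrightarrow \quad
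        g^\sigma \in a_\sigma \Chain{P_\sigma} \ \text{ for } \sigma = \pm\\
        &\Longleftrightarrow \quad
        \psi_\sigma g^\sigma \le a_\sigma \ \text{ for } \sigma = \pm\\
        &\Longleftrightarrow \quad
        \Psi(g) \in a_+\Ord{P_+} - a_-\Ord{P_-},
    \end{align*}
    and the last one is~\eqref{eqn:member}. For $a_\pm = 1 \pm t$, the two
    Minkowski differences are the sections of $\Chain{\dP}$ and $\Ord{\dP}$ at
    height $t \in [-1,1]$. This proves~(ii).
\end{proof}

Since $\widehat\Psi$ commutes with positive dilations, it follows that
$\Chain{\dP}$ and $\Ord{\dP}$ have the same Ehrhart polynomial.

\subsection{The triangulation}
The affine map $(f,t) \mapsto \frac12(f,1+t,1-t)$ identifies $\R^P \times \R$
with a hyperplane in $\R^P \times \R^2$, and $\AffLat$ with the integer points
of that hyperplane. It sends $o_J$ to
\[
    e_J := (\one_J,1,0) \ \text{ for } J \in \Birk{P_+}
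    \qquad \text{and} \qquad
    e_J := (-\one_J,0,1) \ \text{ for } J \in \Birk{P_-}.
\]
A \Defn{representation} of $z \in \R^P \times \R^2$ is a map $\lambda :
\Birk{\dP} \to \Rnn$ with $z = \sum_J \lambda_J e_J$. We call it
\Defn{standard} if its support belongs to $\niDelta$.

\begin{lem}\label{lem:standard}
    If $z$ has a representation, then it has exactly one standard
    representation, which is integral if $z$ is.
\end{lem}
\begin{proof}
    Write $z = (f,a_+,a_-)$. Every representation $\lambda$ of $z$ gives a
    decomposition of $f$ with $u_\sigma \le a_\sigma$, namely $u_\sigma =
    \sum_{J \in \Birk{P_\sigma}} \lambda_J \one_J$. By
    Lemma~\ref{lem:stanley}(ii), each such decomposition comes from exactly
    one $\lambda$ whose support is a chain in each $\Birk{P_\sigma}$, and for
    this $\lambda$ we have
    \begin{equation}\label{eqn:increments}
        \phi_\sigma u_\sigma \ = \ \sum_{J \in \Birk{P_\sigma}} \lambda_J
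        \one_{\min(J)}.
    \end{equation}
    So $\lambda$ is standard if and only if $(u_+,u_-)$ is tight. By
    Lemma~\ref{lem:key} there is exactly one tight decomposition of $f$, and
    it obeys the bounds $u_\sigma \le a_\sigma$ because some decomposition
    does. Integrality follows from the same two lemmas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
    Let $S \in \niDelta$ and $z = \sum_{J \in S} \mu_J e_J$ with real $\mu_J$.
    Adding a large integer to all $\mu_J$ yields a standard representation. So
    Lemma~\ref{lem:standard} shows that $\mu = 0$ if $z = 0$, and that $\mu$
    is integral if $z$ is. Hence the $e_J$ for $J \in S$ are a basis for the
    lattice of integer points in their span, and $S$ spans a unimodular
    simplex.

    Give $e_J$ the height $\sqrt{|J|}$. The representations of a point form a
    compact set, so if there are any, one of them minimizes $h(\lambda) :=
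    \sum_J \lambda_J \sqrt{|J|}$. For incomparable $J,J' \in \Birk{P_\sigma}$,
    and for interfering $J_+,J_-$ with $A = \min(J_+) \cap \min(J_-)$, we have
    \begin{equation}\label{eqn:moves}
        e_J + e_{J'} \ = \ e_{J \cap J'} + e_{J \cup J'}
        \qquad \text{and} \qquad
        e_{J_+} + e_{J_-} \ = \ e_{J_+ \setminus A} + e_{J_- \setminus A}.
    \end{equation}
    Moving weight from the left-hand side to the right-hand side strictly
    decreases $h$. In the first case this is because the square root is
    strictly concave, and in the second because it is strictly increasing.
    Thus every minimizer is standard, and by Lemma~\ref{lem:standard} the
    standard representation is the unique minimizer.

    Now the lifts of a nonempty set $S \subseteq \Birk{\dP}$ lie on a common
    lower face if and only if their barycenter lies on a lower face. This
    means that the uniform weights on $S$ minimize $h$ among the
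    representations of their point, that is, $S \in \niDelta$. So the regular
    subdivision induced by our heights is exactly $\niDelta$. This complex is
    flag, as it is defined by excluding pairs.

    Finally, let $\lambda$ be standard with $\sum_J \lambda_J = 1$, and let
    $(u_+,u_-)$ be its tight pair. By~\eqref{eqn:increments} and $\Psi(\phi_+
    u_+ - \phi_- u_-) = u_+ - u_-$, the map $\widehat\Psi$ sends $\sum_J
    \lambda_J c_J$ to $\sum_J \lambda_J o_J$.
\end{proof}

\section{Facets and Gr\"obner bases}\label{sec:facets}

\subsection{Facets of double order polytopes}
Adjoin to $P$ a minimum $\Pbot$ and a maximum $\Ptop$ for both orders. An
\Defn{alternating chain} $C$ is a sequence
\[
    \Pbot \ = \ p_0 \ \prec_{\sigma_0} \ p_1 \ \prec_{\sigma_1} \ \cdots \
    \prec_{\sigma_{k-1}} \ p_k \ = \ \Ptop
\]
together with its signs, where $k \ge 1$ and $\sigma_i = -\sigma_{i-1}$. Put
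\[
    \sgn(C) := \sigma_{k-1}, \qquad
    \ell_C(f) := \sum_{i=1}^{k-1} \sigma_i f(p_i), \qquad
    L_C(f,t) := \ell_C(f) - \sgn(C)\,t.
\]

\begin{thm}[{\cite[Thm.~2.7, Cor.~2.8]{CFS}}]\label{thm:facets}
    Let $\dP$ be a compatible double poset. Then $\Ord{\dP}$ is defined by the
    inequalities $L_C \le 1$, where $C$ ranges over the alternating chains.
    Each of them defines a facet, and distinct chains define distinct facets.
\end{thm}
\begin{proof}
    Let $(u_+,u_-)$ be the tight decomposition of $f$ and $w_\sigma :=
    m_\sigma u_\sigma$. The formula for $m_\sigma$ also defines
    $w_\sigma(\Ptop)$, the maximum of $0$ and the values of $u_\sigma$.
    By~\eqref{eqn:member}, $(f,t) \in \Ord{\dP}$ if and only if
    $w_\sigma(\Ptop) \le 1 + \sigma t$ for $\sigma = \pm$.

    Tightness says that $u_\sigma = \max(w_\sigma, \, \sigma f + w_{-\sigma})$
    on $P$. It follows that for $p \in P \cup \{\Ptop\}$
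    \[
        w_\sigma(p) \ = \ \max\bigl( \{0\} \cup \{ \sigma f(q) +
        w_{-\sigma}(q) : q \in P, \ q \prec_\sigma p \} \bigr).
    \]
    Indeed, ``$\ge$'' is clear. If $w_\sigma(p) > 0$, take the first $q
    \prec_\sigma p$ with $u_\sigma(q) = w_\sigma(p)$. Then $w_\sigma(q) <
    u_\sigma(q)$, and so $u_\sigma(q) = \sigma f(q) + w_{-\sigma}(q)$.
    Iterating the displayed formula, starting at $p = \Ptop$, gives
    $w_\sigma(\Ptop) = \max\{ \ell_C(f) : \sgn(C) = \sigma \}$. This proves
    the first claim.

    For the second, identify $\Pbot$ with $0$ and $\Ptop$ with $n+1$, and set
    $f(0) := 0$ and $f(n+1) := 2t$. The differences $y_j := \frac12(f(j) -
    f(j+1))$ for $0 \le j \le n$ are linear coordinates on $\R^P \times \R$,
    and
    \[
        L_C \ = \ \frac12 \sum_{i=0}^{k-1} \sigma_i \bigl( f(p_i) - f(p_{i+1})
        \bigr) \ = \ \sum_{j=0}^n \varepsilon_j y_j,
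        \qquad \text{where } \varepsilon_j := \sigma_i \text{ for } p_i \le j
        < p_{i+1}.
    \]
    The vector $\varepsilon \in \{\pm1\}^{n+1}$ determines $C$ through its
    first entry and its sign changes. So at the point $y = \varepsilon/(n+1)$
    we have $L_C = 1$ and $L_{C'} < 1$ for all $C' \neq C$.
\end{proof}

The two chains with $k = 1$ give the facets $t = \pm 1$. Every other facet has
vertices at both heights, so its relative interior meets the hyperplane $t =
0$. Hence the positive multiples of the $\ell_C$ with $k > 1$ are exactly the
outer facet normals of $\Ord{P_+} - \Ord{P_-}$. These are the \emph{rigid}
linear functions of~\cite{CFS}.

\subsection{Double Hibi rings}
Let $I$ be the kernel of the ring map that sends the variable $x_J$ of
$\mathbb{C}[x_J : J \in \Birk{\dP}]$ to the Laurent monomial with exponent
$e_J$. The quotient by $I$ is the \Defn{double Hibi ring}. Order the variables
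so that $x_J < x_{J'}$ whenever $J \subsetneq J'$ are filters of the same
$P_\sigma$, and use the induced graded reverse lexicographic order.

\begin{cor}[{\cite[Thm.~5.2]{CFS}}]\label{cor:GB}
    Let $\dP$ be a compatible double poset. With $J,J'$ and $J_+,J_-,A$ as
    in~\eqref{eqn:moves}, the binomials
    \[
        x_J x_{J'} - x_{J \cap J'} x_{J \cup J'}
        \qquad \text{and} \qquad
        x_{J_+} x_{J_-} - x_{J_+ \setminus A} x_{J_- \setminus A}
    \]
    form a Gr\"obner basis of $I$.
\end{cor}
\begin{proof}
    The binomials lie in $I$ by~\eqref{eqn:moves}. In each of them the
    smallest variable occurs only in the second term, so the first term is
    leading. A monomial $x^\lambda$ is divisible by no leading term if and
    only if $\lambda$ is standard. By Lemma~\ref{lem:standard}, such monomials
    have distinct images, so no nonzero linear combination of them lies in
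    $I$. Hence every element of $I$ reduces to zero.
\end{proof}

\end{document}
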